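\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{conjecture}[subsection]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\ZZ}[1]{\mathbb{Z}/#1\mathbb{Z}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
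\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\Lef}{Lef}
\DeclareMathOperator{\ST}{ST}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\USp}{USp}

\begin{document}
\title{Quartic algebras and the Sato--Tate groups of the twists of $y^2=x^8-14x^4+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Arora, Cantoral-Farf\'an, Landesman, Lombardo, and Morrow that the $\Q$-twists of $y^2=x^8-14x^4+1$ have exactly nine Sato--Tate groups and satisfy the generalized Sato--Tate conjecture. We write the twists in terms of the trace and norm of a quartic algebra $\Q[T]/(f)$, and show that the Sato--Tate group is then $\SU(2)\times\Gal(f)$.
\end{abstract}
\maketitle

\section{Introduction}

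In this paper, we reprove the main theorem of \cite{ACLLM}, on the Sato--Tate groups of the $\Q$-twists of the genus $3$ curve
\[
C_0\colon y^2=x^8-14x^4+1.
\]
The proof is organized around one formula. Let $f\in\Q[T]$ be a separable quartic, let $d\in\Q^\times$, and let $\Tr$ and $\Nm$ be the trace and norm of the algebra $\Q[\theta]=\Q[T]/(f)$. Writing $u=c_0+c_1\theta+c_2\theta^2+c_3\theta^3$, consider the curve
\begin{equation}\label{eq:Xf}
X_{f,d}\colon\quad \Tr(u)=\Tr(u^2)=0,\qquad t^2=d\,\Nm(u)
\end{equation}
in the weighted projective space $\PP(1,1,1,1,2)$ with coordinates $c_0,\dots,c_3,t$. We show that it is a twist of $C_0$ with Sato--Tate group $\SU(2)\times\Gal(f)$.

We recall the conjecture in \S\ref{ss:conj}, discuss earlier work in \S\ref{ss:earlier}, and state the theorem in \S\ref{ss:main}.

\subsection{The generalized Sato--Tate conjecture}\label{ss:conj}
Let $Y/\Q$ be a curve of genus $3$. For a prime $p$ of good reduction and a prime $\ell\neq p$, its \textbf{normalized Euler factor} is
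\[
\overline L_p(Y,T):=\det\bigl(1-p^{-1/2}\,T\Frob_p\mid V_\ell\Jac Y\bigr)=\sum_{i=0}^6a_i(Y)(p)\,T^i .
\]
The Sato--Tate group $\ST(Y)$ of $\Jac Y$ is a compact subgroup of $\USp(6)$; see Definition~\ref{def:ST}. Let $\mu$ be its Haar probability measure, and let $\Phi_i\colon\ST(Y)\to I_i:=\bigl[-\binom6i,\binom6i\bigr]$ send $\gamma$ to the coefficient of $T^i$ in $\det(1-T\gamma)$.

\begin{conjecture}[Generalized Sato--Tate]\label{conj:ST}
For $0\le i\le 6$, the sequence $(a_i(Y)(p))_p$, ordered by $p$, is equidistributed on $I_i$ for the measure $\Phi_{i*}\mu$.
\end{conjecture}

\subsection{Earlier work}\label{ss:earlier}
Theorem~\ref{thm:main} below is due to Arora, Cantoral-Farf\'an, Landesman, Lombardo, and Morrow \cite{ACLLM}, who use the twisting Sato--Tate group introduced by Fit\'e and Sutherland \cite{FS}. We keep three of their ideas: to work with a twist whose automorphisms are all rational, to write Frobenius as a tensor product, and to take the theorem of Murty and Murty \cite{MM} as the analytic input.

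Several later papers treat parts of the problem in greater generality. Fit\'e and Guitart \cite{FG} extend the tensor decomposition of Tate modules in \cite[Theorem~3.1]{Fite} and prove the Sato--Tate conjecture for a class of abelian varieties that contains these Jacobians. Their theorem does not say which groups occur for twists of $C_0$. Fit\'e, Kedlaya, and Sutherland \cite{FKS} classify the Sato--Tate groups of all abelian threefolds, building on \cite{ACLLM} for this family of curves. The description by finite subgroups of $\SO(3)$ that we use is also found in their classification. Lombardo and Lorenzo Garc\'ia \cite{LL} give an algorithm that computes a twist of a hyperelliptic curve from a cocycle by first twisting the underlying conic.

Our way of splitting the Jacobian adapts an argument of Fit\'e, Lorenzo Garc\'ia, and Sutherland for the Fermat quartic \cite[\S3]{FLS}. The conic $\Tr(u)=\Tr(u^2)=0$ is classical in the theory of Tschirnhaus transformations.

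\subsubsection*{Notation}
We fix $\Qb\subset\CC$ and put $G_\Q=\Gal(\Qb/\Q)$. We write $V_\ell$ for the rational Tate module and $\End^0$ for $\End\otimes\,\Q$. For matrix groups $A$ and $B$, we put $A\otimes B=\{a\otimes b: a\in A,\ b\in B\}$. The dihedral group of order $2n$ is $D_n$.

\subsection{Main result}\label{ss:main}

\begin{thmx}\label{thm:main}
Let $Y$ be a $\Q$-twist of $C_0$.
\begin{enumerate}
\item As $Y$ varies, exactly nine groups $\ST(Y)$ occur up to conjugacy in $\USp(6)$. They are realized by the curves $X_{f,d}$ with $f$ as in Table~\ref{tab:quartics}, and also by the curves of \cite[Table~4]{ACLLM}.
\item For $0\le i\le6$, the $a_i(Y)(p)$ are equidistributed on $I_i$ for a measure that depends only on $\ST(Y)$.
\item The curve $Y$ satisfies Conjecture~\ref{conj:ST}.
\end{enumerate}
\end{thmx}

\begin{remark}[What is simplified]
The proof in \cite{ACLLM} uses \texttt{Magma} to find the automorphisms and the elliptic quotients. It then computes the twisting Sato--Tate group, reduces eleven cases to nine with an explicit $6\times6$ matrix, constructs twists one at a time by descent, and compares moment sequences. None of these steps is needed here. Formula \eqref{eq:Xf} displays the automorphisms and gives all the twists at once. The nine groups correspond to the nine isomorphism types of subgroups of $S_4$. Equidistribution follows by pushing Haar measure forward along a homomorphism, which even gives the joint distribution of the $a_i$.

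The analytic input, Theorem~\ref{thm:MM}, is unchanged, and concerns a single elliptic curve. Some input of this kind is unavoidable: by Lemma~\ref{lem:jac}, Theorem~\ref{thm:main} implies the Sato--Tate conjecture for an elliptic curve without CM.
\end{remark}

\subsection{Organization}
Section~\ref{sec:background} gives the definition and the results we quote. In Section~\ref{sec:model} we study the curve \eqref{eq:Xf} for the algebra $\Q^4$. We prove Theorem~\ref{thm:main}(1) in Section~\ref{sec:twists}, and parts (2) and (3) in Section~\ref{sec:equi}. Appendix~\ref{app:tables} serves only to identify the equations printed in \cite{ACLLM} with curves $X_{f,d}$.

\section{Background}\label{sec:background}

We use the same definition of the Sato--Tate group as \cite{ACLLM}. In dimension at most $3$ it agrees with Serre's $\ell$-adic definition; see \cite{BK} and \cite[Theorem~2.16]{FKRS}.

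\begin{defn}\label{def:ST}
Let $Y/\Q$ be a curve of genus $3$, and let $\psi$ be the intersection form on $V=H_1(Y(\CC),\CC)$. For $\tau\in G_\Q$, put
\[
\Lef_Y(\tau):=\bigl\{\gamma\in\Sp(V,\psi):\gamma^{-1}\alpha\gamma={}^\tau\alpha\text{ for all }\alpha\in\End^0(\Jac Y_{\Qb})\bigr\}.
\]
The \textbf{Sato--Tate group} $\ST(Y)$ is a maximal compact subgroup of $\bigcup_\tau\Lef_Y(\tau)$.
\end{defn}

We need the classical list of finite rotation groups \cite{Klein}. Every finite subgroup of $\PGL_2(\CC)$ or of $\SO(3)$ is cyclic, dihedral, $A_4$, $S_4$, or $A_5$, and isomorphic finite subgroups of $\SO(3)$ are conjugate in $\SO(3)$. We also need the following theorem.

\begin{theorem}[{\cite[Theorem~1]{MM}}]\label{thm:MM}
Let $E/\Q$ be an elliptic curve with a prime of multiplicative reduction, and let $K/\Q$ be a finite Galois extension with solvable group $H$. Let $x_p\in\SU(2)$ have the same eigenvalues as $p^{-1/2}\Frob_p$ on $V_\ell E$. Then the pairs $(x_p,\Frob_p)$ are equidistributed in the space of conjugacy classes of $\SU(2)\times H$, for the image of Haar measure.
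\end{theorem}

Equivalently, the primes with Artin symbol in a class $D\subset H$ and Frobenius angle in $[\alpha,\beta]\subset[0,\pi]$ have density $\frac{|D|}{|H|}\cdot\frac2\pi\int_\alpha^\beta\sin^2\vartheta\,d\vartheta$.

\section{The split twist}\label{sec:model}

Let $X\subset\PP(1,1,1,1,2)$ be the curve
\[
X\colon\quad u_1+u_2+u_3+u_4=u_1^2+u_2^2+u_3^2+u_4^2=0,\qquad t^2=-u_1u_2u_3u_4 .
\]
The group $G:=S_4\times\langle\iota\rangle$ acts on $X$ over $\Q$, with $S_4$ permuting the $u_k$ and $\iota$ negating $t$. This curve is the twist called $C'$ in \cite{ACLLM}, in different coordinates. In this section we show that its Jacobian $J$ is isogenous to the cube of
\[
E\colon v^2=w^3-w^2+w .
\]
Modulo $3$ the right side is $w(w+1)^2$. So $E$ has multiplicative reduction at $3$, and in particular has no CM.

\begin{lemma}\label{lem:curve}
The curve $X$ is a twist of $C_0$, it has a nonconstant map to $E$ over $\Q$, and $\Aut(X_{\Qb})=G$.
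\end{lemma}

\begin{proof}
Solve the linear equation by
\[
(u_1,u_2,u_3,u_4)=(a+b+c,\ a-b-c,\ -a+b-c,\ -a-b+c).
\]
The quadratic equation becomes $a^2+b^2+c^2=0$. On this conic we have $u_1u_4=2(c^2-ab)$ and $u_2u_3=2(c^2+ab)$, so $X$ is given by
\begin{equation}\label{eq:abc}
a^2+b^2+c^2=0,\qquad t^2=4(a^2b^2-c^4)=-4(a^4+a^2b^2+b^4).
\end{equation}
The parametrization $(a,b,c,t)=(1-x^2,\ i(1+x^2),\ 2x,\ 2iy)$ turns this into $y^2=x^8+14x^4+1$, and replacing $x$ by $\zeta_8x$ gives $C_0$. By \eqref{eq:abc}, the formula $(w,v)=(-a^2/b^2,\ at/(2b^3))$ defines a nonconstant map $X\to E$.

The quotient of $X$ by $\iota$ is the conic, so $\iota$ is the hyperelliptic involution and $\Aut(X_{\Qb})/\langle\iota\rangle$ is a finite subgroup of $\PGL_2(\CC)$. It contains $S_4$, which acts faithfully on the projective plane $\sum u_k=0$ and hence on the conic. No group in the list of Section~\ref{sec:background} properly contains $S_4$, so $\Aut(X_{\Qb})=G$.
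\end{proof}

\begin{lemma}\label{lem:jac}
The Jacobian $J$ is isogenous to $E^3$ over $\Q$. The algebra $\End^0(J_{\Qb})=\End^0(J)\cong\Mat_3(\Q)$ is spanned by $G$.
\end{lemma}

\begin{proof}
Since the genus is at least $2$ and the characteristic is $0$, we have injections
\[
G\hookrightarrow\End^0(J)\hookrightarrow\End_\Q(\Lie J)\cong\Mat_3(\Q).
\]
The irreducible complex representations of $S_4$ of degree less than $3$ are all trivial on its normal subgroup of order $4$. Hence the faithful representation $\Lie J$ is absolutely irreducible. By Burnside's theorem $G$ spans $\Mat_3(\Q)$, so $\End^0(J)\cong\Mat_3(\Q)$. By Poincar\'e reducibility, $J$ is $\Q$-isogenous to the cube of an elliptic curve, which we may take to be its quotient $E$. As $E$ has no CM, $J$ acquires no further endomorphisms over $\Qb$.
\end{proof}

\subsection{Tensor coordinates}\label{ss:tensor}
Fix a $\Q$-isogeny $J\to E^3$ and put $U=H_1(E(\CC),\CC)$. Then
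\[
H_1(X(\CC),\CC)=U\otimes_\Q\Q^3,\qquad V_\ell J=V_\ell E\otimes_\Q\Q^3 ,
\]
and $\End^0(J)=\Mat_3(\Q)$ acts on the second factors. In particular $G$ is an absolutely irreducible subgroup of $\GL_3(\Q)$, with $\iota=-1$.

Choose a $G$-invariant inner product $\langle\ ,\ \rangle$ on $\R^3$. The intersection form $\psi$ is also $G$-invariant, so Schur's lemma gives
\[
\psi=\psi_0\otimes\langle\ ,\ \rangle
\]
for a bilinear form $\psi_0$ on $U$, which must be alternating and nonzero. In a symplectic basis of $U$ and an orthonormal basis of $\R^3$, we therefore have $G\subset\mathrm O(3)$ and $\SU(2)\otimes\mathrm O(3)\subset\USp(6)$.

Finally, $g\mapsto\det(g)\,g$ is a homomorphism $G\to\SO(3)$ with kernel $\langle\iota\rangle$. It induces an embedding $r\colon S_4\hookrightarrow\SO(3)$.

\section{The Sato--Tate group of a twist}\label{sec:twists}

Let $Y$ be a twist of $C_0$, and choose an isomorphism $\phi\colon Y_{\Qb}\to X_{\Qb}$. All automorphisms of $X$ are defined over $\Q$, so the cocycle
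\[
\xi\colon G_\Q\to G,\qquad \xi(\tau)=\phi\circ({}^\tau\phi)^{-1},
\]
is a continuous homomorphism. Let $H\subset G$ be its image, and let $\Gamma$ be the projection of $H$ to $S_4$. Use $\phi$ to identify $\Jac Y_{\Qb}$ with $J_{\Qb}$; this respects the intersection forms. Since $\phi(\tau P)=\xi(\tau)\bigl(\tau(\phi P)\bigr)$ for $P\in Y(\Qb)$, we see that
\begin{equation}\label{eq:action}
\tau\text{ acts on }(\Jac Y)(\Qb)\text{ as }\xi(\tau)\circ\tau\text{ acts on }J(\Qb).
\end{equation}

\begin{prop}\label{prop:ST}
We have $\ST(Y)=\SU(2)\otimes H=\SU(2)\otimes r(\Gamma)\cong\SU(2)\times\Gamma$.
\end{prop}

\begin{proof}
All endomorphisms of $J$ are defined over $\Q$. So by \eqref{eq:action}, the Galois action on $\End^0(\Jac Y_{\Qb})=\Mat_3(\Q)$ is ${}^\tau\alpha=\xi(\tau)\alpha\,\xi(\tau)^{-1}$. Thus a symplectic $\gamma$ lies in $\Lef_Y(\tau)$ if and only if $\gamma\cdot(1\otimes\xi(\tau))$ commutes with $1\otimes\Mat_3(\Q)$, that is, if and only if $\gamma=A\otimes\xi(\tau)^{-1}$ with $A\in\GL(U)$. A map of this form multiplies $\psi$ by $\det A$. Hence
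\[
\bigcup_\tau\Lef_Y(\tau)=\SL_2(\CC)\otimes H .
\]
Since $-1\in\SU(2)\subset\SL_2(\CC)$, replacing each $h\in H$ by $\det(h)\,h$ changes neither this group nor $\SU(2)\otimes H$. So we may replace $H$ by $r(\Gamma)$. As $\SO(3)$ contains no nontrivial scalar, $\SL_2(\CC)\otimes r(\Gamma)$ is the direct product $\SL_2(\CC)\times\Gamma$, in which $\SU(2)\times\Gamma$ is a maximal compact subgroup.
\end{proof}

\begin{prop}\label{prop:Xf}
The curve $X_{f,d}$ is a twist of $C_0$ for which $\Gamma=\Gal(f)$.
\end{prop}

\begin{proof}
Let $\theta_1,\dots,\theta_4$ be the roots of $f$. They are distinct, so
\[
\phi(u,t)=\bigl(u(\theta_1),\dots,u(\theta_4),\ t/\sqrt{-d}\,\bigr)
\]
is an invertible linear change of coordinates. It carries \eqref{eq:Xf} to the equations of $X$. Applying $\tau\in G_\Q$ to the coefficients of $\phi$ permutes the $\theta_k$ and multiplies $\sqrt{-d}$ by a sign. Hence the $S_4$-component of $\xi(\tau)$ is the permutation that $\tau$ induces on the roots.
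\end{proof}

\begin{remark}
Every continuous homomorphism $G_\Q\to S_4\times\langle\iota\rangle$ arises in this way from some pair $(f,d)$. So every twist of $C_0$ is of the form $X_{f,d}$, although we do not need this.
\end{remark}

\subsection{Completing the proof of Theorem~\ref{thm:main}(1)}
By Proposition~\ref{prop:ST}, the component group of $\ST(Y)$ is $\Gamma$, so conjugate Sato--Tate groups have isomorphic groups $\Gamma$. Conversely, if $\Gamma\cong\Gamma'$, then some $h\in\SO(3)$ conjugates $r(\Gamma)$ to $r(\Gamma')$, and $1\otimes h\in\USp(6)$ conjugates $\SU(2)\otimes r(\Gamma)$ to $\SU(2)\otimes r(\Gamma')$. The subgroups of $S_4$ have exactly nine isomorphism types. By Proposition~\ref{prop:Xf}, it remains to give a quartic with each of these Galois groups, which we do in Table~\ref{tab:quartics}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l||c|l|}
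\hline
$\Gal(f)$ & $f$ & $\Gal(f)$ & $f$\\ \hline\hline
$1$ & $T(T^2-1)(T-2)$ & $S_3$ & $T(T^3-2)$\\
$\ZZ2$ & $T^4-1$ & $D_4$ & $T^4-12$\\
$\ZZ3$ & $T(T^3-3T+1)$ & $A_4$ & $T^4+2T^3+6T^2+6T+3$\\
$\ZZ4$ & $T^4+T^3+T^2+T+1$ & $S_4$ & $T^4-6T^2+2T+6$\\
$(\ZZ2)^2$ & $T^4+1$ & &\\ \hline
\end{tabular}
\medskip
\caption{Quartics $f$ for which the curves $X_{f,d}$ realize the nine groups}
\label{tab:quartics}
\end{table}

The first seven splitting fields are $\Q$, $\Q(i)$, $\Q(\zeta_9)^+$, $\Q(\zeta_5)$, $\Q(\zeta_8)$, $\Q(\zeta_3,\sqrt[3]2)$, and $\Q(i,\sqrt[4]{12})$. The last two quartics are Eisenstein at $2$, the former after $T\mapsto T+1$. Up to translation, their resolvent cubics are $z^3-6z^2+24$ and $z^3-36z-84$. These are Eisenstein at $3$ and have discriminants $72^2$ and $-3888$, so the groups are $A_4$ and $S_4$.

Finally, Appendix~\ref{app:tables} writes each curve of \cite[Table~4]{ACLLM} as some $X_{f,d}$, and all nine quartics occur there. \qed

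\section{Proving equidistribution for every twist}\label{sec:equi}

Parts (2) and (3) of Theorem~\ref{thm:main} both follow from the next statement by taking the coefficient of $T^i$. The measure in part (2) is $\Phi_{i*}\mu$.

\begin{theorem}
For every twist $Y$ of $C_0$, the polynomials $\overline L_p(Y,T)$ are equidistributed for the image of the Haar measure of $\ST(Y)$ under $\gamma\mapsto\det(1-T\gamma)$.
\end{theorem}

\begin{proof}
By \eqref{eq:action}, we have $V_\ell\Jac Y\cong V_\ell E\otimes\xi$ as Galois representations. Hence, for all but finitely many $p$,
\[
\overline L_p(Y,T)=\det\bigl(1-T\,x_p\otimes\xi(\Frob_p)\bigr).
\]
The group $H\subset S_4\times\ZZ2$ is solvable and $E$ has multiplicative reduction at $3$. So Theorem~\ref{thm:MM}, applied to the fixed field of $\ker\xi$, shows that the classes of the pairs $(x_p,\xi(\Frob_p))$ are equidistributed for Haar measure on $\SU(2)\times H$. By Proposition~\ref{prop:ST}, the map
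\[
\SU(2)\times H\longrightarrow\ST(Y),\qquad (x,h)\longmapsto x\otimes h,
\]
is a continuous surjective homomorphism of compact groups. It therefore carries Haar measure to Haar measure, and the theorem follows.
\end{proof}

\appendix
\section{Tables}\label{app:tables}

We write each of the eleven curves in \cite[Table~4]{ACLLM} as some $X_{f,d}$, keeping the row numbers of that table. Every identity below can be checked by expanding.

Row 1 is $X$, that is, $X_{f,-1}$ for a split quartic $f$. Indeed, on the conic, the second equation of \eqref{eq:abc} reads $-2(t/2)^2=a^4+b^4+c^4$.

Row 8 is the curve $x^2+y^2+1=0$, $6t^2=P(x,-y,1)$, where
\[
P(x,y,z)=\sum_{\text{cyclic}}\bigl(-23x^4+16x^3y-12x^2y^2-20xy^3+12x^2yz\bigr).
\]
For $f=T(T^3-3T+1)$ the algebra is $\Q\times\Q(\beta)$ with $\beta^3=3\beta-1$. Put $s=x-y+1$ and
\[
u=\bigl(-3s,\ \ s+2\beta x+2(2-\beta^2)y+2(2-\beta-\beta^2)\bigr).
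\]
Then $\Tr(u)=0$, $\Tr(u^2)=36(x^2+y^2+1)$, and $\Nm(u)=-6P(x,-y,1)-81(x^2+y^2+1)^2$. So $(u,6t)$ identifies this curve with $X_{f,-1}$.

The other rows have the form $y^2=F(x)$. For each of them, Table~\ref{tab:match} gives a quadratic polynomial $u\in\Q[\theta][x]$ with
\[
\Tr(u)=\Tr(u^2)=0,\qquad \Nm(u)=d\,F(x).
\]
The resulting map from $\PP^1$ to the conic is nonconstant, because $F$ is not a constant times a fourth power. Being given by quadratics, it is an isomorphism. So $(x,y)\mapsto(u,\,d\cdot y)$ identifies the curve with $X_{f,d}$. Five of the rows are instances of a single identity: for $f=T^4-m$,
\[
q(x,z):=\theta^3x^2+2\theta^2xz-2\theta z^2\quad\text{has norm}\quad -m\,(m^2x^8-56\,m\,x^4z^4+16z^8).
\]
Rows 3 and 6 repeat the groups $\ZZ2$ and $(\ZZ2)^2$. In row 7 we find the field $\Q(i,\sqrt[4]{12})$, where the 2016 preprint of \cite{ACLLM} lists $\Q(i,\sqrt[4]{3})$; both have Galois group $D_4$.

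\begin{table}[ht]
\centering\footnotesize
\renewcommand{\arraystretch}{1.3}
\setlength{\tabcolsep}{3pt}
\begin{tabular}{|c|c|c|c|c|}
\hline
Row & $F$ & $f$ & $u$ & $d$\\ \hline\hline
2 & $x^8-56x^4+16$ & $T^4-1$ & $q(x,1)$ & $-1$\\ \hline
3 & $-x^8-14x^4-1$ & $T^4+4$ & $q(x,1)$ & $-64$\\ \hline
4 & $\begin{array}{c}-x^8-x^7-7x^6+7x^5\\{}-7x^3-7x^2+x-1\end{array}$
  & $T^4+T^3+T^2+T+1$
  & $\begin{array}{c}(x-1)(\theta x+\theta^2)\\{}-(x+1)(\theta^3x-\theta^4)\end{array}$ & $-5$\\ \hline
5 & $-x^8-56x^4-16$ & $T^4+1$ & $q(x,1)$ & $-1$\\ \hline
6 & $x^8-14x^4+1$ & $T^4-4$ & $q(x,1)$ & $-64$\\ \hline
7 & $\begin{array}{c}x^8+2x^7-14x^6+14x^5-14x^4\\{}+14x^3-14x^2+2x+1\end{array}$
  & $T^4-12$ & $q(x-1,x+1)$ & $6144$\\ \hline
9 & $-6x^7+21x^4+12x$ & $T(T^3-2)$ & $\theta x^2+(3-2\theta^3)x-\theta^2$ & $-1$\\ \hline
10 & $\begin{array}{c}-x^8+4x^7-28x^6\\{}+28x^5+14x^4+28x^3\\{}-196x^2+100x-61\end{array}$
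  & $\begin{array}{c}T^4+2T^3+6T^2\\{}+6T+3\end{array}$
  & $\begin{array}{c}(\theta^2+2\theta+3)x^2\\{}-(4\theta^3+6\theta^2+20\theta+12)x\\{}+2\theta^3+5\theta^2+8\theta+9\end{array}$ & $-36$\\ \hline
11 & $\begin{array}{c}x^8-14x^7+84x^6\\{}-294x^5+651x^4-882x^3\\{}+630x^2-126x-54\end{array}$
  & $T^4-6T^2+2T+6$
  & $\begin{array}{c}(2\theta^3+2\theta^2-7\theta-3)x^2\\{}-(6\theta^3+6\theta^2-18\theta-9)x\\{}+6\theta^3+9\theta^2-15\theta-18\end{array}$ & $-81$\\ \hline
\end{tabular}
\medskip
\caption{The curves $y^2=F(x)$ of \cite[Table~4]{ACLLM} as curves $X_{f,d}$}
\label{tab:match}
\end{table}

\end{document}
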